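\documentclass[prl,aps,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\begin{document}

\title{Pairing of Lyapunov exponents of heavy particles in flows without symmetry, and its leading violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lyapunov exponents of a particle with relaxation time $\tau$ in a random flow are known to form pairs with sum $-1/\tau$, and to obey a fluctuation relation, if the strain seen by the particle is statistically invariant under transposition or time reversal. We remove this hypothesis for heavy particles. For a smooth, bounded, homogeneous, mixing flow with non-degenerate strain, we prove that both relations hold along the true trajectories up to $O(\tau^{-4/3})$, an error small compared with $1/\tau$. For isotropic flows the error is $O(\tau^{-5/3})$. Its leading term is proportional to one third-order correlation, which measures the co-rotation of the strain axes with the vorticity. For the extreme pair of exponents we find the coefficient and prove that it is positive in dimension $d\geq3$. Pairing is thus asymptotically universal, but in general not exact. Both powers of $\tau$ are optimal for the fluctuation relation.
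\end{abstract}

\maketitle

Fluctuation relations, such as that of Gallavotti and Cohen \cite{GC}, express the effect of an exact symmetry on large deviations. One may ask whether a relation of this kind can survive when the symmetry is absent, and what then controls its failure. Here we answer both questions for heavy particles carried by a random flow. We show that the fluctuation relation for their finite time Lyapunov exponents, and the pairing rule that follows from it, emerge at large inertia with no symmetry of the strain. For isotropic flows we compute the first term that violates them.

The Lyapunov exponents of inertial particles govern their clustering and have been measured in simulations of turbulence \cite{Bec}. Most of the theory concerns the Kraichnan model, where the flow is white in time \cite{Horvai}. For that model Gaw\c{e}dzki, Herzog and Wehr proved ergodicity of the separation process and justified the formulas for the top exponent \cite{GHW}. A finite correlation time has been treated by formal expansions, for tracers in \cite{BF} and for inertial particles in the work reviewed in \cite{GM}.

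Pairing in dissipative systems goes back to Dressler \cite{Dressler}, who added linear friction to Hamiltonian dynamics. It was extended to isokinetic thermostats in \cite{DM} and to conformally symplectic flows in \cite{WL}. For particles, these results cover potential flows only. Fouxon and Horvai \cite{FH} showed that a statistical symmetry suffices: the strain along the trajectory should be invariant in law under transposition or under time reversal. They noted that it is hard to secure time reversibility by conditions on the flow. They also argued that heavy particles see any flow as white noise, so that pairing should always appear at large $\tau$. That argument controls the exponents only at their leading order, $\tau^{-2/3}$. The sum $-1/\tau$ of a pair is smaller, and has the same order as the first non-Gaussian correction to the white-noise limit. Testing the rule therefore requires going beyond that limit, while accounting for the dependence of the trajectory on the flow. We do this to all orders. The closest rigorous expansions we know are those of Sadel and Schulz-Baldes for products of independent matrices near the identity \cite{SSB}.

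Our setting is the motion
\begin{equation}
\dot{\bm r}=\bm v,\qquad \dot{\bm v}=-[\bm v-\bm u(\bm r,t)]/\tau
\label{newton}
\end{equation}
in dimension $d\geq2$. The flow $\bm u$ is statistically homogeneous and stationary, and a Galilean transformation makes its mean zero. We write $\sigma_{ij}=\nabla_ju_i$, abbreviate pairs of indices by $a,b,c$, and sum over repeated indices. Let $\cF_t$ be the history of the flow up to time $t$. We assume the following.

(a) The flow satisfies $|\bm u|\leq U$, and each of its spatial derivatives is bounded by a non-random constant.

(b) If an event $E$ depends only on the flow at times $\geq t$, then $|P(E|\cF_0)-P(E)|\leq Ce^{-ct}$ with fixed $C,c>0$.

(c) For $|\bm v|\leq U$ the quadratic form
\begin{equation}
D_{ab}(\bm v)=\int_{-\infty}^{\infty}\langle\sigma_a(0,0)\sigma_b(\bm vt,t)\rangle\,dt
\end{equation}
is positive definite, on traceless matrices if the flow is incompressible and on all matrices otherwise.

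The flow is kept fixed as $\tau\to\infty$. The particle starts from a given point with $|\bm v|\leq U$, and Eq.~(\ref{newton}) preserves this inequality.

Put $n=2d$. Let $e^{t\mu_1}\geq\dots\geq e^{t\mu_n}$ be the singular values of the Jacobi matrix $W(t)$ of Eq.~(\ref{newton}). We define $\lambda_i=\lim_{t\to\infty}\mu_i(t)$ and
\begin{align}
G(q)&=\lim_{t\to\infty}\frac1t\ln\Big\langle\exp\Big[t\sum_iq_i\Big(\mu_i+\frac1{2\tau}\Big)\Big]\Big\rangle,\nonumber\\
\Delta_i&=\lambda_i+\lambda_{n+1-i}+1/\tau .
\end{align}
With $q^*=(-q_n,\dots,-q_1)$, the fluctuation relation of \cite{FH} reads, after a Legendre transform, $G(q)=G(q^*)$. The pairing rule reads $\Delta_i=0$. We need not assume that the limits exist: our estimates hold for all limit points, almost surely in the case of $\mu_i$. The vector $q$ ranges over the set
\begin{equation}
\sum_{m<n}(q_{m+1}-q_m)_+<1,
\label{domain}
\end{equation}
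where $x_+=\max(x,0)$. This set contains a neighborhood of the origin and all decreasing $q$, and it is invariant under $q\to q^*$. The estimates are uniform on its compact subsets.

We prove three statements. The first needs only (a)--(c). There are smooth functions $G_j(q)$ such that, for every $N$,
\begin{align}
G(q)&=\sum_{j=2}^N\tau^{-j/3}G_j(q)+O(\tau^{-(N+1)/3}),\label{expG}\\
\lambda_i+\frac1{2\tau}&=\sum_{j=2}^N\tau^{-j/3}\partial_iG_j(0)+O(\tau^{-(N+1)/3}).\label{expl}
\end{align}
Both $G_2$ and $G_3$ are invariant under $q\to q^*$, so that
\begin{equation}
G(q)-G(q^*)=O(\tau^{-4/3}),\qquad \Delta_i=O(\tau^{-4/3}).
\label{general}
\end{equation}

The second statement concerns isotropic flows, meaning those invariant in law under $O(d)$. Let $S(t)$ and $\Omega(t)$ be the symmetric and antisymmetric parts of $\sigma$ at a fixed point of space, and define
\begin{equation}
\Gamma=\int_0^\infty\! t\,dt\int_{-\infty}^\infty\! ds\,
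\big\langle\tr\,\Omega(s)[S(0),S(t)]\big\rangle .
\label{Gamma}
\end{equation}
Then, with a function $\mathcal C$ that depends on the flow only through $D(0)$,
\begin{align}
G(q)-G(q^*)&=\Gamma\,\mathcal C(q)\,\tau^{-5/3}+O(\tau^{-2}),\nonumber\\
\Delta_i&=\Gamma\,\partial_i\mathcal C(0)\,\tau^{-5/3}+O(\tau^{-2}).
\label{iso}
\end{align}
For the extreme pair,
\begin{equation}
\Delta_1=\frac{4\Gamma}{(d-1)(d+2)}\,\frac{\partial\lambda^0}{\partial D_\perp}\,\tau^{-5/3}+O(\tau^{-2}).
\label{law}
\end{equation}
Here $\lambda^0(D_\parallel,D_\perp)$ is the top exponent of $\ddot{\bm R}=\sigma\bm R$ with isotropic white noise $\sigma$. Its longitudinal and transverse intensities are $D_\parallel=D_{11,11}(0)$ and $D_\perp=D_{21,21}(0)$.

The third statement is that these estimates are sharp. For $d\geq3$ one has $\partial\lambda^0/\partial D_\perp>0$, and there are incompressible isotropic flows with either sign of $\Gamma$. There are also anisotropic flows for which $G(q)-G(q^*)$ has the exact order $\tau^{-4/3}$.

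We begin the derivation by rescaling. Put $\eps=\tau^{-1/3}$. As in \cite{FH}, we pass from the separation $\bm R$ of two close particles to $\bm\psi=e^{t/2\tau}\bm R$, which obeys $\ddot{\bm\psi}=(\eps^3\sigma+\eps^6/4)\bm\psi$. The evolution matrix $X$ of $(\bm\psi,\dot{\bm\psi}/\eps^2)$ satisfies
\begin{gather}
\dot X=\big[\eps^2A+B(\eps\sigma+\eps^4/4)\big]X,\label{X}\\
A=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
B(\xi)=\xi_aB_a=\begin{pmatrix}0&0\\ \xi&0\end{pmatrix}.\nonumber
\end{gather}
It lies in $SL(n)$ and is conjugate to $e^{t/2\tau}W$ by a constant matrix. Hence $G(q)$ is the growth rate of $\langle\chi_q(X)\rangle$, where $\chi_q(g)=\prod s_i^{q_i}$ and $s_1\geq\dots\geq s_n$ are the singular values of $g$.

We replace $\chi_q$ by functions on a compact space, as is usual for moments of random products \cite{SM}. Write $g=kb$, with $k\in SO(n)$ and $b$ upper triangular with positive diagonal, and set $e_q(g)=\prod b_{ii}^{q_i}$. Let $\cE_q$ consist of the products of $e_q(g)$ with smooth functions of $k$. This space is preserved by the translations $(\hat gf)(g')=f(gg')$. We use the letters $A$ and $B_a$ also for their generators. The $B_a$ commute with each other. In the domain (\ref{domain}),
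\begin{equation}
C_q^{-1}\chi_q(g)\leq\int_{SO(n)} e_q(gk)\,dk\leq C_q\chi_q(g).
\label{compare}
\end{equation}
Indeed, the ratio $e_q(gk)/\chi_q(g)$ equals $\prod_{m<n}w_m^{q_m-q_{m+1}}$. Here $w_m$ is the volume spanned by the first $m$ columns of $gk$, divided by $s_1\cdots s_m$. By the singular value decomposition and the Cauchy--Binet formula, $w_m$ lies between $1$ and the modulus of an $m\times m$ minor of a Haar distributed rotation. Such a minor has negative moments of all orders below one, since its product with an independent factor is a Gaussian determinant. H\"older's inequality gives Eq.~(\ref{compare}).

The leading order is governed by the white-noise operator on $\cE_q$,
\begin{equation}
L_{\bm v}=A+\tfrac12D_{ab}(\bm v)B_aB_b .
\end{equation}
We check that it is hypoelliptic and irreducible, extending the argument of \cite{GHW} by the method of \cite{JK}. Consider the closed semigroup of matrices reachable by $\dot X=[A+B(\xi(t))]X$ with traceless controls. Short strong controls produce $e^{B(\xi)}$ for every traceless $\xi$. As matrices,
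\[
e^{sB(\xi)}Ae^{-sB(\xi)}=A+s[B(\xi),A]-s^2B(\xi^2).
\]
Letting $s\to\infty$, we reach $e^{-tB(\xi^2)}$ for $t>0$. Since $\tr\xi^2$ takes both signs, we reach $e^{B(\xi)}$ for all $\xi$. The flow of $A-B(1)$ is periodic, so its inverse is reachable, and then so is $e^{-tA}$. Finally, $A$ and the $B(\xi)$ generate the simple algebra $sl(n)$. The semigroup is therefore all of $SL(n)$, and H\"ormander's bracket condition holds.

By H\"ormander's theorem \cite{Hormander} and the support theorem \cite{SV}, the semigroup $e^{tL_{\bm v}}$ is compact, positive and irreducible on continuous functions of $k$. The Krein--Rutman theorem gives a simple isolated principal eigenvalue $\Lambda(q,\bm v)$. It has a smooth positive eigenfunction $h_0$ and a positive left eigenmeasure $\nu$ of full support. We normalize them by $\int h_0\,dk=\nu(h_0)=1$. For smooth $f$, the equation $(L_{\bm v}-\Lambda)h=f$ is solvable if and only if $\nu(f)=0$. Its solution is smooth, and we fix it by $\nu(h)=0$.

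All these objects depend smoothly on $q$ and $D$. Indeed, the subelliptic estimates $\|f\|_{s+\delta}\leq C_s(\|Lf\|_s+\|f\|_0)$ are locally uniform in the parameters. The resolvent identity and interpolation then make the resolvent norm-continuous on each Sobolev space. Iterating the identity makes it infinitely differentiable as an operator on smooth functions. Contour integration gives the claim.

We next show that the symmetry of the white-noise problem extends to its whole perturbation theory. Let $Y=\sum_{j\geq1}\eps^jY_j$ be a formal series of non-commutative polynomials in $A$ and $B_a$. Denote by $[Y]_q$ the formal eigenvalue of $L_{\bm v}+Y$ on $\cE_q$ that starts from $\Lambda$. Its first correction is $\ell_q(Y)=\nu(Yh_0)$. Let $Y^*$ be obtained from $Y$ by reversing the order of the factors in every monomial. We claim that
\begin{equation}
[Y]_q=[Y^*]_{q^*}.
\label{reflect}
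\end{equation}

To prove this, use the map $g^*=I_-g^{-1}I_-$ of \cite{FH}, where $I_-=\mathrm{diag}(1,-1)$ in blocks. It reverses products, fixes $e^{tA}$ and $e^{B(\xi)}$, and satisfies $\chi_q(g^*)=\chi_{q^*}(g)$. Take the diffusion generated by $L_{\bm v}$, and multiply it by fixed matrices $g_1,\dots,g_m$ at independent Poisson times of rates $\delta_1,\dots,\delta_m$. The resulting process has stationary independent increments. Its image under $*$ at a given time thus has the law of the process built from $g_1^*,\dots,g_m^*$.

For small rates, the generator $L_{\bm v}+\sum\delta_i(\hat g_i-1)$ is a small bounded perturbation of $L_{\bm v}$. It has an eigenvalue analytic in the rates, with a positive eigenfunction. By Eq.~(\ref{compare}), this eigenvalue is the growth rate of $\langle\chi_q\rangle$. It is therefore unchanged by $(q,g_i)\to(q^*,g_i^*)$. Its coefficient of $\delta_1\cdots\delta_m$ is the multilinear expression in $\hat g_1,\dots,\hat g_m$ given by perturbation theory. Take each $g_i$ to be a product of exponentials of $A$ and $B_a$, and differentiate at the identity. This replaces $\hat g_i$ by an arbitrary monomial and $\hat g_i^*$ by its reverse, which proves Eq.~(\ref{reflect}). In particular $\Lambda(q,\bm v)=\Lambda(q^*,\bm v)$.

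The same proof applies to the other map of \cite{FH}, $g\to J^T(g^T)^{-1}J$ with $J$ the symplectic matrix. It preserves the order of products, fixes $A$, and sends $B(\xi)$ to $B(\xi^T)$. If $D$ is invariant under transposition, we obtain
\begin{equation}
\ell_q(Y)=\ell_{q^*}(Y^\#),
\label{transpose}
\end{equation}
where $\#$ replaces each $B_{ij}$ by $B_{ji}$.

We now treat the true trajectories. We use perturbed test functions \cite{Kushner}, and expand around motion at constant velocity, an idea used heuristically in \cite{FH2}. Consider stationary homogeneous fields $f(\bm r,t)$ that are determined by $\cF_t$ and depend smoothly on $\bm r$ and on the parameters $k,\bm v,q$. A bar denotes the average over the flow at fixed parameters. Define
\begin{equation}
(\cK f)(\bm r,t)=\int_0^\infty\!\big\langle f(\bm r+\bm vs,t+s)-\bar f\,\big|\,\cF_t\big\rangle\,ds .
\end{equation}
Note that $\cK$ annihilates non-random functions and that $\overline{\cK f}=0$.

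To control these integrals, call $f$ admissible if it and each of its derivatives have the following property, uniformly in the parameters. For every $T\geq1$, the value at $(0,0)$ is within an error exponentially small in $T$ of $\langle F_T|\cF_0\rangle$. Here $F_T$ depends only on the flow at times $\geq0$ and is bounded by a polynomial in $T$. Smooth non-random functions are admissible. Differentiation and multiplication by $\bm u$ or $\sigma$ preserve admissibility. By (b), applied with $T=s$, the integrand of $\cK f$ and its derivatives decay exponentially. Cutting the integral at $s=T$ shows that $\cK f$ is again admissible. All the fields constructed below are therefore bounded with their derivatives, after division by $e_q$.

Let $f=h+\cK f'$ take values in $\cE_q$, with $h$ non-random. Let $\phi(\bm v)$ be a smooth function and $G$ a number. By the definition of $\cK$, the process
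\[
\cK f'+\int^t\big(f'-\overline{f'}+\bm v\cdot\nabla\cK f'\big)\,dt'
\]
is a martingale at fixed $\bm r$ and fixed parameters. Evaluate $f$ instead at the position and velocity of the particle and at the matrix $X(t)k$. These are locally Lipschitz in time and determined by $\cF_t$, so the chain rule applies to averages. The equation $\dot{\bm r}=\bm v$ cancels the gradient term, and we get
\begin{equation}
\frac{d}{dt}\langle e^{\phi/\eps}f\rangle=
\big\langle e^{\phi/\eps}\big(Gf+\cV f-f'+\overline{f'}\big)\big\rangle,
\label{chain}
\end{equation}
where
\begin{align}
\cV={}&\eps B(\sigma)+\eps^2\big[A+(\bm u-\bm v)\cdot\partial_{\bm v}\phi\big]\nonumber\\
&+\eps^3(\bm u-\bm v)\cdot\partial_{\bm v}+\tfrac14\eps^4B(1)-G .
\end{align}
We seek formal series $h=\sum_{j\geq0}\eps^jh_j$, $\phi=\sum_{j\geq0}\eps^j\phi_j$ and $G=\sum_{j\geq2}\eps^jG_j$ for which only $Gf$ remains in the bracket. Choosing $f'=\cV f$ gives $f=\sum_m(\cK\cV)^mh$ and the condition
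\begin{equation}
\sum_{m\geq0}\overline{\cV(\cK\cV)^m}\;h=0 .
\label{master}
\end{equation}

This can be solved to all orders. The order $\eps$ vanishes because $\bar\sigma=0$. At order $\eps^2$ we find $L_{\bm v}h_0=(G_2+\bm v\cdot\partial_{\bm v}\phi_0)h_0$. We take for $h_0$ the principal eigenfunction, so the bracket must equal $\Lambda(q,\bm v)$. At order $\eps^j$ with $j\geq3$ we find
\[
(L_{\bm v}-\Lambda)h_{j-2}=(G_j+\bm v\cdot\partial_{\bm v}\phi_{j-2})h_0+\text{known terms}.
\]
Solvability fixes $G_j+\bm v\cdot\partial_{\bm v}\phi_{j-2}$ to be a known smooth function $z_j(\bm v)$, with $z_2=\Lambda$. At every order we set
\begin{equation}
G_j=z_j(0),\qquad \phi_{j-2}=\int_0^1\frac{z_j(s\bm v)-z_j(0)}{s}\,ds,
\label{solve}
\end{equation}
and then solve for $h_{j-2}$. The factor $e^{\phi/\eps}$ thus absorbs the dependence of the growth rate on the velocity. No smallness of $\bm v$ is assumed.

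Truncate all the series at order $\eps^N$. For small $\eps$ the ratio $f/e_q$ lies between two positive constants, and the right side of Eq.~(\ref{chain}) equals $[G+O(\eps^{N+1})]\langle e^{\phi/\eps}f\rangle$. The factor $e^{\phi/\eps}$ is bounded above and below independently of $t$. Integrating in time, averaging over $k$ and using Eq.~(\ref{compare}), we obtain Eq.~(\ref{expG}). Taking $q=0$ shows that $G_j(0)=0$.

To obtain Eq.~(\ref{expl}), let $q$ have the single nonzero component $q_i=\pm\eps^{N/2}$. Chebyshev's inequality and the Borel--Cantelli lemma give, almost surely,
\[
\limsup_{t\to\infty}q_i\Big(\mu_i+\frac1{2\tau}\Big)\leq\sum_{j=2}^N\eps^jG_j(q)+O(\eps^{N+1}).
\]
Integer times suffice, since $t\mu_i$ changes by a bounded amount in unit time. Expanding $G_j$ about zero and using both signs of $q_i$ determines $\lambda_i$ up to $O(\eps^{N/2})$. As $N$ is arbitrary, Eq.~(\ref{expl}) follows. In particular, the expansion of $\Delta_i$ is the $q_i$-derivative at zero of that of $G(q)-G(q^*)$.

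The first two coefficients are symmetric. This is clear for $G_2=\Lambda(q,0)$. The order $\eps^3$ of Eq.~(\ref{master}) at $\bm v=0$ gives $G_3=\ell_q(Y_1)$, where, with $B=B(\sigma)$,
\[
Y_1=\overline{B\cK B\cK B}+\partial_{\bm v}\Lambda(q,0)\cdot\overline{(\bm u\cK B+B\cK\bm u)} .
\]
This is a polynomial in the commuting operators $B_a$, so $Y_1^*=Y_1$. Its coefficients are the same at $q$ and at $q^*$. Equation~(\ref{reflect}) gives $G_3(q)=G_3(q^*)$, which proves Eq.~(\ref{general}). Irreversibility can appear only when a free flight $A$ stands between two kicks $B$, and that costs at least $\eps^4$.

We turn to the second statement. At first we use only the inversion symmetry $\bm u(\bm r,t)\to-\bm u(-\bm r,t)$, which is part of isotropy. It makes the recursion invariant under $\bm v\to-\bm v$, so all $h_j$ and $\phi_j$ are even in $\bm v$.

Evaluate Eq.~(\ref{master}) at $\bm v=0$ through order $\eps^5$, and consider a term with factors containing $\bm u-\bm v$. If the leftmost of them is $(\bm u-\bm v)\cdot\partial_{\bm v}\phi$, the term vanishes. Otherwise that factor reduces to $\eps^3\bm u\cdot\partial_{\bm v}$, and the other factors have total order at most two. A nonzero average requires another random factor, which leaves two cases.

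In the first case the other factors are one or two $B$'s. Since $\partial_{\bm v}h=0$ at $\bm v=0$, the derivative acts on $\cK$ and leaves a polynomial in the $B_a$. In the second case the other factor is $\eps^2\bm u\cdot\partial_{\bm v}\phi_0$, standing on the right. This gives a scalar proportional to the Hessian of $\phi_0$ at zero, which is half that of $\Lambda$ by Eq.~(\ref{solve}).

Equation~(\ref{master}) therefore closes at $\bm v=0$. It states that $G/\eps^2=[Y]_q+O(\eps^4)$, with $Y=\eps Y_1+\eps^2Y_2+\eps^3Y_3$ and
\begin{align}
Y_2={}&M_{ab}B_aAB_b+\dots,\nonumber\\
Y_3={}&\overline{\sigma_a\cK\sigma_b\cK^2\sigma_c}\;B_aB_bAB_c\label{Y}\\
&+\overline{\sigma_c\cK^2\sigma_a\cK\sigma_b}\;B_cAB_aB_b+\dots\nonumber
\end{align}
Here $M_{ab}=\int_0^\infty t\langle\sigma_a(0)\sigma_b(t)\rangle dt$, and all correlations are taken at one point of space. The dots are polynomials in the $B_a$. They depend on $q$ only through $G_2$, $G_3$ and the Hessian of $\Lambda$, so the same $Y$ serves for $q$ and $q^*$. By Eq.~(\ref{reflect}),
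\begin{equation}
G(q)-G(q^*)=\eps^4(M_{ab}-M_{ba})\,\ell_q(B_aAB_b)+O(\eps^5).
\label{fourth}
\end{equation}

An isotropic tensor of rank four is symmetric under $a\leftrightarrow b$, and also under transposition of both pairs. For an isotropic flow, then, $Y_2=Y_2^*$, and
\begin{gather}
G(q)-G(q^*)=\eps^5\ell_q(Z)+O(\eps^6),\label{fifth}\\
Z=Y_3-Y_3^*=\Theta_{ab,c}(B_aB_bAB_c-B_cAB_aB_b),\nonumber\\
\Theta_{ab,c}=\tfrac12\langle\sigma^-_a\sigma^-_b\sigma^+_c-\sigma^+_a\sigma^+_b\sigma^-_c\rangle .\nonumber
\end{gather}
Here $\sigma^\pm$ is the integral of $\sigma(t)$ over $\pm t>0$. The integrals are applied to the correlation function and converge by (b).

Only one component of $\Theta$ matters. Since $Z^*=-Z$, Eqs.~(\ref{reflect}) and (\ref{transpose}) show that the part of $\Theta$ even under transposition has $\ell_q(Z)=-\ell_q(Z)=0$. The form $\Theta_{ab,c}\xi_a\xi_b\eta_c$ is $O(d)$-invariant, so it is a combination of products of traces of words in $\xi,\xi^T,\eta,\eta^T$. Transposition fixes all of these except $\tr\xi\xi^T\eta$ and $\tr\xi^T\xi\eta$, which it exchanges. The odd part is thus $\kappa E$, where
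\[
E(\xi,\eta)=\tr[\xi,\xi^T]\eta=2\tr\Omega_\xi[S_\xi,S_\eta].
\]

We find $\kappa$ by contracting with the tensor of $E$. Its squared norm is half the mean of $\tr[\xi,\xi^T]^2$ over matrices with independent standard Gaussian entries. Wick's theorem gives $d(d-1)(d+2)$. The contraction with $\Theta$ is an integral over the time differences of $\langle\tr\Omega(t_1)[S(t_2),S(t_3)]\rangle$, with weight
\[
\big(t_3-\max(t_1,t_2)\big)_+-\big(\min(t_1,t_2)-t_3\big)_+ .
\]
The integrand is antisymmetric in $t_2,t_3$. Folding onto $t_3>t_2$ turns the weight into $t_3-t_2$ for every $t_1$, so the contraction equals $\Gamma$. Let $\Pi_{ij}=B_{il}B_{jl}-B_{li}B_{lj}$. We have proved Eq.~(\ref{iso}), with
\begin{equation}
\mathcal C(q)=\frac{\ell_q(Z_0)}{d(d-1)(d+2)},\quad
Z_0=\Pi_{ij}AB_{ij}-B_{ij}A\Pi_{ij}.
\label{C}
\end{equation}

For $q=(p,0,\dots,0)$ the operator $Z_0$ can be evaluated exactly. By uniqueness, $h_0$ depends only on the first column of $g$, which we denote by $x=(\bm R,\bm V)$. It is $O(d)$-invariant and homogeneous of degree $p$. On functions of $x$ we have $A=\bm V\cdot\partial_{\bm R}$ and $B_{ij}=R_j\partial_{V_i}$. Introduce the commuting operators $\alpha=\partial_{\bm V}^2$ and $\beta=\bm R\cdot\partial_{\bm V}$. Then
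\begin{gather*}
L_0=A+\tfrac12D_\parallel\beta^2+\tfrac12D_\perp\cT,\qquad \cT=R^2\alpha-\beta^2,\\
\Pi_{ij}=R^2\partial_{V_i}\partial_{V_j}-R_iR_j\alpha,\\
H_{ij}\equiv[A,B_{ij}]=V_j\partial_{V_i}-R_j\partial_{R_i}.
\end{gather*}
Since $\Pi_{ij}B_{ij}=0$, we have $Z_0=\Pi_{ij}H_{ij}+H_{ij}\Pi_{ij}$. Moving the derivatives to the right gives, on functions of degree $p$,
\[
\Pi_{ij}H_{ij}=H_{ij}\Pi_{ij}=(p+d)R^2\alpha-2\beta^2-\beta\mathcal Q,
\]
where $\mathcal Q=R^2\partial_{\bm V}\cdot\partial_{\bm R}+(\bm R\cdot\bm V)\alpha$. Rotational invariance means that
\[
(R_i\partial_{R_j}-R_j\partial_{R_i}+V_i\partial_{V_j}-V_j\partial_{V_i})h_0=0 .
\]
Applying $R_i\partial_{V_j}$ to this identity gives $\mathcal Qh_0=(p+d-2)\beta h_0$. Altogether,
\begin{equation}
Z_0h_0=2(p+d)\,\cT h_0 .
\end{equation}
At this order irreversibility acts like a change of the transverse noise. First-order perturbation theory gives $\ell_q(\cT)=2\,\partial\Lambda/\partial D_\perp$, so
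\begin{equation}
\mathcal C(p,0,\dots,0)=\frac{4(p+d)}{d(d-1)(d+2)}\,\frac{\partial\Lambda}{\partial D_\perp}.
\end{equation}
At $p=0$ we have $\Lambda=0$ and $\partial_p\Lambda=\lambda^0$. Differentiating in $p$ proves Eq.~(\ref{law}).

It remains to prove sharpness. We first show that $\partial\lambda^0/\partial D_\perp>0$ for $d\geq3$. Let $w=\partial_ph_0$ at $p=0$. It equals $\ln|x|$ plus a smooth function of the direction of $x$, and it satisfies
\[
L_0w=\lambda^0,\qquad \partial\lambda^0/\partial D_\perp=\tfrac12\nu(\cT w).
\]
For the white-noise process, $\langle w(X(t)x)\rangle=w(x)+\lambda^0t$. By ergodicity of the direction, $w$ is, up to a constant, the long-time average of $\langle\ln|X(t)x|\rangle-\lambda^0t$. Fix $\bm R\neq0$ and the component of $\bm V$ along it, and let $y$ be the length of the transverse component. We claim that $w$ is convex and non-decreasing in $\ln y$.

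The proof uses an identity in three dimensions. Let $m$ be a $3\times3$ matrix with singular values $s_1\geq s_2\geq s_3=0$. Then
\begin{equation}
\int_{SO(3)}\ln|\tr mO|\,dO=\ln s_1+\mathrm{const}.
\label{so3}
\end{equation}
To see this, take $m$ diagonal and represent $O$ by a unit quaternion $z$. Then $\tr mO=s_+(z_0^2-z_3^2)+s_-(z_1^2-z_2^2)$, with $s_\pm=s_1\pm s_2$. Replacing $z$ by an isotropic Gaussian vector shifts the mean logarithm by a constant. Expressed through the characteristic function, that mean is
\[
\int_0^\infty\!\Big[\cos\omega-\frac1{\sqrt{(1+s_+^2\omega^2)(1+s_-^2\omega^2)}}\Big]\frac{d\omega}{\omega}.
\]
The integral is elementary and equals $\ln(s_++s_-)+\mathrm{const}$, which is Eq.~(\ref{so3}).

Now $\ln|Xx|$ is, up to a constant, the average of $\ln|\eta\cdot Xx|$ over unit vectors $\eta$. By isotropy, $\langle\ln|X(t)x|\rangle$ is then, up to a constant, an average of functions
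\[
\int_{O(d)}\ln|\bm a\cdot O\bm e_1+y\,\bm b\cdot O\bm e_2|\,dO ,
\]
with $\bm a,\bm b$ independent of $y$. Multiply $O$ on the right by a random rotation of the first three coordinates, and use Eq.~(\ref{so3}). We obtain an average of logarithms of operator norms of $3\times2$ matrices with columns $\bm a'$ and $y\bm b'$. For complex $y$, each such logarithm is subharmonic and depends only on $|y|$. It is therefore convex and non-decreasing in $\ln y$. These properties survive averages and limits, which proves the claim.

The operator $\cT/R^2$ is the Laplacian in the $d-1$ transverse components of $\bm V$. Hence
\[
\cT w=\frac{R^2}{y^2}\big[(y\partial_y)^2+(d-3)\,y\partial_y\big]w\geq0 .
\]
It cannot vanish identically, because a smooth radial harmonic function is constant, whereas $w$ grows like $\ln y$. As $\nu$ has full support, $\nu(\cT w)>0$.

Here is a flow with $\Gamma\neq0$. In a coordinate plane take $\bm k_1=(1,0)$, $\bm k_2=(0,1)$ and $\bm k_3=(-1,-1)$, and write $(k_x,k_y)^\perp=(-k_y,k_x)$. The flow passes cyclically through stages $j=1,2,3$, whose durations $T_j$ are independent exponential variables of mean one. At the start of each cycle, draw a uniform $O\in O(d)$ and a uniform $\bm\theta\in[0,2\pi)^d$. During stage $j$ let
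\begin{equation}
\bm u=O\bm k_j^\perp\sin\big(O\bm k_j\cdot\bm r+\bm k_j\cdot\bm\theta\big).
\end{equation}
The stationary version of this flow is homogeneous, isotropic and incompressible, and it satisfies (a). The fresh draws give Doeblin's condition, hence (b). The value of $D(\bm v)$ on a matrix $\xi$ is
\[
\frac13\sum_j\Big\langle\frac{(O\bm k_j^\perp\cdot\xi O\bm k_j)^2}{1+(\bm v\cdot O\bm k_j)^2}\Big\rangle .
\]
It vanishes only for multiples of the identity, so (c) holds.

A triple correlation is nonzero only if its three times fall in three different stages of one cycle. The phase average is then $1/4$. For the matrices $\bm k_j^\perp\bm k_j^T$ one finds $[S_1,S_2]=0$, $\tr\Omega_2[S_1,S_3]=1$ and $\tr\Omega_1[S_2,S_3]=-1$. Cycles occur at rate $1/3$. Denoting the midpoints of the stages by $m_j$, we get
\[
\Gamma=\tfrac1{12}\big\langle T_1T_2T_3\,[(m_3-m_1)-(m_3-m_2)]\big\rangle=\tfrac16 .
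\]
Running the cycle backwards gives $\Gamma=-1/6$. For $d\geq3$ the pairing rule thus fails in these flows at every sufficiently large $\tau$, by an amount of exact order $\tau^{-5/3}$.

For the anisotropic case we evaluate Eq.~(\ref{fourth}) at $q=(2,0,\dots,0)$. The map $P\to\int\langle\sigma^T(0)P\sigma(t)\rangle dt$ preserves positive matrices. Let $P$ and $\tilde P$ be the Perron eigenvectors of this map and of its adjoint. Substitution shows that the Perron eigenvalue is $\Lambda^3/2$, and that
\[
h_0\propto\tfrac12\Lambda^2\bm R\cdot P\bm R+\Lambda\bm R\cdot P\bm V+\bm V\cdot P\bm V .
\]
The moments $\bm R\bm R^T$, $\bm R\bm V^T$ and $\bm V\bm V^T$ of $\nu$ are proportional to $\tilde P$, in the ratio $1:\Lambda/2:\Lambda^2/2$. Applying $B_aAB_b$ to $h_0$, we find that the coefficient of $\eps^4$ in Eq.~(\ref{fourth}) is
\begin{equation}
\frac{4}{3\Lambda}\frac{\tr PK\tilde P}{\tr P\tilde P},\qquad
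K=\int_0^\infty\! t\,\langle[\sigma(t),\sigma(0)]\rangle\,dt .
\label{aniso}
\end{equation}

To make it nonzero, start from a plane wave $\bm e\sin(\bm k\cdot\bm r+\theta)$ that is redrawn at Poisson times. Take $\theta$ uniform, and $(\bm e,\bm k)$ uniform in a small ball around a point with $\bm e\cdot\bm k\neq0$. This flow is inversion symmetric, satisfies (a)--(c), and has $K=0$. The matrix $\tilde PP$ is close to rank one, so $\bm k'\cdot\tilde PP\bm e'\neq0$ for some orthogonal $\bm e'$ and $\bm k'$. Add a weak independent wave with wave vector $\bm k'$ and a two-stage cycle. Its polarization is first $\bm k'$ and then $\bm e'$, and its phase is redrawn at each cycle. Now $K$ is a positive multiple of $\bm e'\bm k'^T$, while $P$ and $\tilde P$ change little. The coefficient (\ref{aniso}) is therefore nonzero. This completes the proof of the three statements.

As an application, consider the codimension $C_{KY}=2d-D_{KY}$ defined by the Kaplan--Yorke dimension of the attractor in phase space. Since the white-noise process generates $SL(n)$, Furstenberg's theorem \cite{Furstenberg} gives $\partial_1G_2(0)>0$. Thus $\lambda_1$ and $-\lambda_n$ are positive and of order $\tau^{-2/3}$. The identity $\sum\lambda_i=-d/\tau$ then gives $C_{KY}=d/(\tau|\lambda_n|)$ at large $\tau$. By Eq.~(\ref{general}),
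\begin{equation}
C_{KY}=\frac{d}{1+\tau\lambda_1}\big[1+O(\tau^{-2/3})\big].
\end{equation}
For isotropic flows the relative error is $O(\tau^{-1})$. The approximation $d/(\tau\lambda_1)$ of \cite{FH} has a relative error of order $\tau^{-1/3}$.

In conclusion, the fluctuation relation and the pairing rule for heavy particles need no symmetry of the strain. They hold in every flow satisfying (a)--(c), with an accuracy that resolves the friction term $-1/\tau$. In isotropic flows the first violation is set by the single number $\Gamma$, which can be measured at a fixed point without following any particle. For $d\geq3$ and $\Gamma>0$, which corresponds to strain axes turning with the vorticity, $\lambda_1+\lambda_{2d}$ exceeds $-1/\tau$. If the strain at a fixed point is reversible, or has no third-order correlations, then $\Gamma=0$ and both relations hold up to $O(\tau^{-2})$.

Our results are asymptotic in $\tau$, and complement the exact relations that symmetry gives at every $\tau$. We have not determined the sign of $\partial\lambda^0/\partial D_\perp$ for $d=2$, nor whether the defects $\Delta_i$ themselves reach the order $\tau^{-4/3}$ in anisotropic flows. Unbounded flows, such as Gaussian ones, would require further estimates. Strain--vorticity correlations of third order also affect the tumbling of small rods \cite{GEM}, and it would be interesting to measure $\Gamma$ in turbulence.

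\end{document}
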